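\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\CT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[The epidemic threshold of the random recursive tree]{On the epidemic threshold of the random recursive tree and the role of its high-degree vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
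We study the contact process on the random recursive tree with $n$ vertices. The degree distribution of this tree has an exponential tail and its vertices of largest degree are far apart, which suggests that a weak infection dies out quickly. We show that, on the contrary, the infection survives for a time $\exp(n^{1-o(1)})$ at every rate $\lambda>0$. We prove that a sharp transition occurs at $\lambda\sim\sqrt{x_*/\log n}$, for a constant $x_*$ that we identify, and we determine the extinction time on either side of it. The metastable density equals $\exp(-(x_*+o(1))/\lambda^2)$. The infection is carried by the vertices with small labels, and the vertices of largest degree join it only when $\lambda^2$ exceeds its critical value by a factor $2\log 2$.

The analysis rests on a recursive inequality that holds on every tree and is asymptotically sharp. It also shows that $\sqrt d$ times the critical value for local survival on the $(d+1)$-regular tree converges, and it identifies the limit.
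\end{abstract}

\maketitle

\section{Introduction}

The random recursive tree, introduced by Na and Rapoport~\cite{NR}, is the simplest model of a growing network, and its high-degree vertices are by now well understood. Devroye and Lu~\cite{DL} showed that the maximum degree is asymptotic to $\log_2 n$, and Addario-Berry and Eslava~\cite{AE} found the Poisson limit of the largest degrees. Eslava~\cite{Esl} determined the depth of the vertices that attain them, and Banerjee and Bhamidi~\cite{BB} the order of their labels. Lodewijks~\cite{Lod} obtained the joint law of degree, depth, label and graph distance. With $\mu:=1-1/(2\log 2)$, the vertices of largest degree have labels $n^{\mu+o(1)}$ and lie at distance about $2\mu\log n$ from each other. Engel and Lodewijks~\cite{EL} recently extended much of this to recursive directed acyclic graphs.

One of the main reasons to ask how large the degrees in a network are, and how far apart the vertices that carry them lie, is that these quantities govern the spread of infections. In the contact process with a small rate $\lambda$, a star of degree $d$ retains the infection for a time exponential in $\lambda^2d$, and the infection persists if stars can pass it to each other within that time. In this way Berger, Borgs, Chayes and Saberi~\cite{BBCS} and Chatterjee and Durrett~\cite{CD} proved that preferential attachment graphs and power-law random graphs have no epidemic threshold. The density of the infection was then determined, as a power of $\lambda$ with logarithmic corrections, in~\cite{MVY,Can}. For Galton--Watson trees and the configuration model there is a complete dichotomy: the threshold is positive if and only if the degree distribution has an exponential tail, by Huang and Durrett~\cite{HD} and Bhamidi, Nam, Nguyen and Sly~\cite{BNNS}.

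The random recursive tree has geometric degrees, and so appears to lie on the side of a positive threshold. The results of~\cite{Lod} point the same way. A vertex of largest degree retains the infection for a time $n^{\mathcal O(\lambda^2)}$, whereas a direct transmission to another such vertex has probability about $\lambda^{2\mu\log n}$. As far as we are aware, the only rigorous information comes from bounds for general graphs. These give fast extinction when $\lambda$ is a small multiple of $(\log n)^{-1/2}$~\cite{GMT}, and long survival when $\lambda$ exceeds the critical value of $\mathbb Z$~\cite{SV}.

In this paper we determine where the transition lies. The prediction above is wrong, and the reason is the joint behaviour of degree, label and distance. The first $n\e^{-y}$ vertices have degrees of order at least $y$ \emph{and are connected to each other}. We prove that they sustain the infection precisely when $\lambda^2y$ exceeds a constant $x_*$. This gives the critical rate to first order, the extinction time, the metastable density, and the set of labels on which the infection lives. Since the random recursive tree is contained in the uniform attachment graph, that graph has no epidemic threshold either, although the configuration model with the same degree distribution has one.

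The method also answers a question about deterministic trees. Let $\lambda_2(d)$ be the critical value for local survival on the $(d+1)$-regular tree. Pemantle~\cite{Pem} and Liggett~\cite{Lig96} showed that the limit points of $\sqrt d\,\lambda_2(d)$ lie in $[2-\sqrt2,1]$. We prove that the limit exists and identify it. To our knowledge this was not known.

The analysis is based on a single-site description of the contact process. A vertex with of order $\lambda^{-2}$ children sees its descendants only through the rare occasions on which they return the infection to it. We show that replacing these returns by a Poisson process gives an upper bound on every tree, and that the error vanishes as $\lambda\to0$. Three ingredients are borrowed. The use of independent copies of the process on subtrees comes from~\cite{BNNS}. Cutting an infection path at a distinguished step is a standard device in percolation. The relaying of the infection between parts of the graph follows the spirit of~\cite{BBCS,CD,SV}.

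\medskip
\noindent\textbf{Notation.} An event holds with high probability (whp) if its probability tends to one. For $f:[0,\infty)\to\mathbb R$ and $\theta\geq0$ we write $\|f\|_\theta:=\int_0^\infty \e^{\theta t}|f(t)|\dd t$, and $\|f\|_{\theta,H}$ for the same integral over $[0,H]$. Both are submultiplicative under the convolution $*$. In a rooted tree, $\CT_v$ is the subtree formed by $v$ and its descendants, $d(v)$ is the number of children of $v$, and $h(v)$ is its depth. Subtrees said to be \emph{contained} in a rooted tree share its root. The main symbols are listed below.

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Definition}\\
\hline
$T_n$, $Y(t)$ & Random recursive tree on $n$ vertices, Yule tree at time $t$\\
$\xi_s$, $\tau$ & Infected set and extinction time when all vertices start infected\\
$\tau^v$ & Extinction time when only $v$ starts infected\\
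$\Phi(K)(t)$ & Probability that $t$ is reached in the link process with kernel $K$\\
$p_v(t)$ & Probability that $v$ is infected at time $t$, on $\CT_v$ and started from $\{v\}$\\
$g_x$, $K_x$ & Solution of~\eqref{eq:g}\\
$x_*$, $\delta_*$ & Critical constants, see~\eqref{eq:const}\\
\hline
\end{tabular}
\end{center}

\section{Definitions and main results}\label{sec:def}

\begin{definition}[Random recursive tree]
The tree $T_1$ consists of a root labelled $1$. Given $T_n$, the tree $T_{n+1}$ is obtained by joining a new vertex $n+1$ to a uniformly chosen vertex of $T_n$.
\end{definition}

\begin{definition}[Contact process]
In the contact process with rate $\lambda$ on a graph, each infected vertex recovers at rate $1$ and infects each of its neighbours at rate $\lambda$. We write $\xi_s$ for the infected set at time $s$ when all vertices are infected initially, and $\tau$ for the first time at which this set is empty. On $T_n$ we write $\tau_n$ for $\tau$.
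\end{definition}

Probabilities refer to both the tree and the process, unless we condition on the tree. The constants in our results are defined through the following object.

\begin{definition}[Link process]\label{def:link}
Let $K:[0,\infty)\to[0,\infty)$ be bounded and measurable. Take a Poisson process of \emph{recovery marks} on $[0,\infty)$ with rate $1$, and an independent Poisson process of \emph{links} $(s,u)$, $0\leq s<u$, with intensity $K(u-s)\dd s\dd u$. A time $t$ is \emph{reached} if there are $j\geq0$ links $(s_1,u_1),\ldots,(s_j,u_j)$ with
\[
0=:u_0\leq s_1<u_1\leq s_2<\cdots<u_j\leq s_{j+1}:=t
\]
such that none of the intervals $[u_i,s_{i+1}]$ contains a recovery mark. We let $\Phi(K)(t)$ be the probability that $t$ is reached.
\end{definition}

The map $\Phi$ is increasing and $\Phi(0)(t)=\e^{-t}$. Coupling two link processes gives
\begin{equation}\label{eq:lip}
|\Phi(K)(t)-\Phi(K')(t)|\leq t\,\|K-K'\|_{0,t}.
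\end{equation}
For $x,\delta\geq0$ set $g^{(0)}_x=f^{(0)}_\delta:=\Phi(0)$ and
\[
g_x^{(k+1)}:=\Phi\Big(\int_0^x g^{(k)}_z\dd z\Big),\qquad f_\delta^{(k+1)}:=\Phi\big(\delta f_\delta^{(k)}\big).
\]
These functions increase in $k$, $x$ and $\delta$. We denote their limits as $k\to\infty$ by $g_x$ and $f_\delta$. By~\eqref{eq:lip},
\begin{equation}\label{eq:g}
g_x=\Phi(K_x),\qquad\text{where } K_x:=\int_0^x g_z\dd z.
\end{equation}
Finally, we define
\begin{equation}\label{eq:const}
x_*:=\sup\{x:\|g_x\|_0<\infty\},\qquad \delta_*:=\sup\{\delta:\|f_\delta\|_0<\infty\}.
\end{equation}

\begin{theorem}[Epidemic threshold and extinction time]\label{thm:ext}
We have $4\log2-2\leq x_*<\infty$. Let $\lambda=\lambda_n\in(0,1]$ be such that $\lambda^2\log n\to\gamma\in[0,\infty]$.
\begin{enumerate}
\item[$(i)$] If $\gamma<x_*$, there is a constant $C$ such that $\tau_n\leq C\log n$ whp.
\item[$(ii)$] If $\gamma>x_*$, then
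\[
\frac{\log\log\tau_n}{\log n}\longrightarrow 1-\frac{x_*}{\gamma}\qquad\text{in probability.}
\]
\end{enumerate}
Moreover, for every fixed $\lambda>0$ we have $\tau_n\geq\exp(n/(\log n)^{28})$ whp.
\end{theorem}

\begin{remark}
$(i)$ In the uniform attachment graph each new vertex joins $m$ uniformly chosen older vertices. Keeping one of these edges at random for each vertex leaves a copy of $T_n$. Hence the last assertion holds for this graph too, for every $m\geq 1$.

$(ii)$ The criterion of~\cite{GMT} gives fast extinction when $\lambda$ times the largest adjacency eigenvalue is bounded away from one from below. This eigenvalue is at least the square root of the maximum degree, so the criterion requires $\gamma\leq\log 2\approx0.693$. As $x_*\geq4\log 2-2\approx 0.772$, it is not sharp.

$(iii)$ We have no closed form for $x_*$, and we do not treat the case $\gamma=x_*$. For fixed $\lambda$ we do not prove that $\log\tau_n$ is of order exactly $n$.
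\end{remark}

The next result gives the density of the infection while it survives. It applies both to fixed $\lambda$ and to $\lambda$ that decreases with $n$.

\begin{theorem}[Metastable density]\label{thm:dens}
For every $\eps>0$ there is $\lambda_0>0$ with the following property. If $\lambda<\lambda_0$, $\lambda^2\log n\geq x_*+\eps$ and
\[
\lambda^{-3}\leq s\leq\exp\big(n\,\e^{-(x_*+\eps)/\lambda^2}(\log n)^{-26}\big),
\]
then the contact process on $T_n$ satisfies
\[
\e^{-(x_*+\eps)/\lambda^2}\leq \frac{\E|\xi_s|}{n}\leq \e^{-(x_*-\eps)/\lambda^2}.
\]
\end{theorem}

We can also say which vertices are infected.

\begin{theorem}[Vertices with a given label or a large degree]\label{thm:lab}
Let $\lambda^2\log n\to\gamma\in(x_*,\infty)$, set $a_*:=1-x_*/\gamma$ and fix $\eps\in(0,a_*)$. Let $(\log n)^2\leq s\leq\exp(n^{a_*-\eps})$ and $\pi_n(v):=\P(v\in\xi_s\,|\,T_n)$.
\begin{enumerate}
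\item[$(i)$] There is a constant $C$ such that whp $\pi_n(v)\leq C\lambda$ for all $v\geq n^{a_*+\eps}$.
\item[$(ii)$] For any prescribed label $v_n\leq n^{a_*-\eps}$, whp $\pi_n(v_n)\geq1/60$.
\item[$(iii)$] Fix $r\in\N$ and let $v^r$ be the vertex with the $r^{\text{th}}$ largest degree, with ties split uniformly at random. If $\gamma<(2\log 2)\,x_*$, then $\pi_n(v^r)\to0$ in probability. If $\gamma>(2\log 2)\,x_*$, then $\pi_n(v^r)\geq1/60$ whp.
\end{enumerate}
\end{theorem}

\begin{remark}
Part $(i)$ holds for all vertices with a large label simultaneously, whatever their degree. For $x_*<\gamma<(2\log2)x_*$ the infection thus survives for a stretched exponential time, while the vertices of largest degree are almost always healthy.
\end{remark}

Finally, let $\lambda_2(d)$ be the infimum of those $\lambda$ for which the contact process on the $(d+1)$-regular tree, started from one vertex, infects that vertex at arbitrarily large times with positive probability.

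\begin{theorem}[Local survival on regular trees]\label{thm:reg}
For every $d\geq2$ we have $\lambda_2(d)\geq\sqrt{\delta_*/(d+1)}$, and
\[
\lim_{d\to\infty}\sqrt d\,\lambda_2(d)=\sqrt{\delta_*}.
\]
\end{theorem}

\noindent\textbf{Outline of the paper}

Section~\ref{sec:prep} sets up the graphical representation and the continuous-time embedding of the tree, and states the two propositions on which the main results rest. Section~\ref{sec:pre} studies the link process and relates it to the contact process. Sections~\ref{sec:young} and~\ref{sec:old} prove the two propositions, which concern young and old vertices respectively. Theorems~\ref{thm:ext}, \ref{thm:dens} and~\ref{thm:lab} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:reg} in Section~\ref{sec:reg}.

\section{The contact process on the random recursive tree: theoretical preparations}\label{sec:prep}

We use the graphical representation, see~\cite{Lig99}. Each vertex carries recovery marks at rate $1$, and each oriented edge carries arrows at rate $\lambda$. An infection path moves forward in time, follows arrows and avoids recovery marks. The process is increasing in $\lambda$, in the graph and in the initial set. Reversing time gives the duality
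\begin{equation}\label{eq:dual}
\P(v\in\xi_s)=\P(\tau^v>s)
\end{equation}
on any fixed graph, where $\tau^v$ is the extinction time of the process started from $\{v\}$. For a vertex $v$ of a rooted tree, $p_v(t)$ denotes the probability that $v$ is infected at time $t$ in the process on $\CT_v$ started from $\{v\}$.

In the Yule tree $Y(t)$, the root is born at time $0$ and every vertex has children at rate $1$. If we label the vertices in order of birth, then $Y(t)=T_{N_t}$, where $N_t$ is geometric with mean $\e^t$ and independent of $(T_n)_{n\in\N}$. In particular,
\begin{equation}\label{eq:geo}
\P(N_t\leq k)\leq k\e^{-t},\qquad \P(N_t>k)\leq \exp(-k\e^{-t}),\qquad \E N_t^2\leq2\e^{2t}
\end{equation}
for $k\in\N$. The expected number of vertices at depth $k$ is $t^k/k!$. Hence, using $z=\e$ for the second claim,
\begin{equation}\label{eq:depth}
\E\sum_{v\in Y(t)}z^{h(v)}=\e^{zt},\qquad \P(Y(t)\text{ has height more than }5t)\leq\e^{-2t}.
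\end{equation}

For $y\leq t$, deleting the edges of $Y(t-y)$ splits $Y(t)$ into trees, one rooted at each vertex of $Y(t-y)$. We call them the \emph{$y$-blocks} of $Y(t)$. Given the process up to time $t-y$, they are independent copies of $Y(y)$. Blocks for different values of $y$ are nested.

The two propositions below say that a $y$-block changes its behaviour at $y=x_*\lambda^{-2}$.

\begin{proposition}[Young vertices]\label{prop:young}
Fix $x\in(0,x_*)$ and $R>0$. There are $\theta,B>0$ such that for all small $\lambda$, with probability at least $1-\e^{-R/\lambda^2}$, every vertex $v$ of $Y(x\lambda^{-2})$ satisfies $\|p_v\|_\theta\leq B$.
\end{proposition}

\begin{proposition}[Old vertices]\label{prop:old}
Fix $x'>x>x_*$. Let $\lambda$ be small and $t\geq x'\lambda^{-2}$, and set
\[
y:=x\lambda^{-2},\qquad S:=\exp\big(\e^{t-y}t^{-26}/100\big).
\]
There is an event $\mathcal G$ for $Y(t)$, of probability $1-\mathcal O(t^{-2})$, such that the contact process on $Y(t)$ satisfies the following.
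\begin{enumerate}
\item[$(a)$] On $\mathcal G$, $\P(\tau\leq S\,|\,Y(t))\leq3/S$.
\item[$(b)$] $\E|\xi_S|\geq\e^{t-y}/100$.
\item[$(c)$] There are $u\leq24\log t$ and an increasing property of rooted trees, called \emph{persistence}, such that $Y(y+u)$ is persistent with probability tending to one as $\lambda\to0$, uniformly in $t$. On $\mathcal G$, the root $v$ of every persistent $(y+u)$-block satisfies $\P(\tau^v>S\,|\,Y(t))\geq1/60$.
\end{enumerate}
\end{proposition}

\section{Preliminary results}\label{sec:pre}

\subsection{Analysis of the link process}

We first show that $\Phi$ is stable under small perturbations of the kernel.

\begin{lemma}\label{lem:pert}
If $\|\Phi(K)\|_\theta\leq A$ and $K'\geq0$ satisfies $\|K'\|_\theta\leq1/(2A)$, then
\[
\|\Phi(K+K')\|_\theta\leq2A,\qquad\|\Phi(K+K')-\Phi(K)\|_\theta\leq2A^2\|K'\|_\theta.
\]
The same holds with $\|\cdot\|_{\theta,H}$ throughout.
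\end{lemma}

\begin{proof}
Superpose independent links with kernels $K$ and $K'$. If $t$ is reached, but not by $K$-links alone, cut a chain to $t$ at its first $K'$-link. The parts before and after this link occupy disjoint time intervals, so the Mecke formula gives
\[
\Phi(K+K')\leq\Phi(K)+\Phi(K)*K'*\Phi(K+K').
\]
Take the norm $\|\cdot\|_{\theta,H}$, which is finite, rearrange, and let $H\to\infty$.
\end{proof}

We say that $f$ has an \emph{exponential moment} if $\|f\|_\theta<\infty$ for some $\theta>0$. In the next lemma there is no restriction on the total mass of $K$. This is what will prevent a single vertex of large degree from sustaining the infection.

\begin{lemma}\label{lem:exp}
If $K$ has an exponential moment, then so does $\Phi(K)$.
\end{lemma}

\begin{proof}
Write $K=K^-+K^+$ with $K^-:=K\mathbf 1_{[0,L]}$, and consider the link process with kernel $K^-$. Call $r_j:=j(L+1)$ a cut if $[r_j-1,r_j]$ contains a recovery mark and there is no link $(s,u)$ with $s\leq r_j$ and $u\geq r_j-1$. These events are independent for $j\geq1$, and each has probability at least
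\[
q:=(1-\e^{-1})\exp\Big(-\int_0^\infty(1+u)K(u)\dd u\Big)>0.
\]
No time after a cut is reached. So $\Phi(K^-)$ has an exponential moment and $\|\Phi(K^-)\|_0\leq(L+1)/q$.

Since $q$ does not depend on $L$ and $\|K^+\|_0$ decays exponentially in $L$, we can choose $L$ with $\|\Phi(K^-)\|_0\|K^+\|_0<1/2$. By dominated convergence the same inequality holds for $\|\cdot\|_\theta$ when $\theta>0$ is small. Now apply Lemma~\ref{lem:pert}.
\end{proof}

\begin{lemma}\label{lem:sharp}
If $x<x_*$, then $g_x$ has an exponential moment.
\end{lemma}

\begin{proof}
Let $A:=\|g_x\|_0+1$ and $b:=1+2A^2$, and take $\eta\in(0,1)$ with $\eta\e^{bx}<1/(2A)$. Choose $L$ with $\int_L^\infty K_x\leq\eta$, and split $K_z=K_z^-+K_z^+$ at $L$ as above. By Lemma~\ref{lem:exp} and monotonicity there is $\theta>0$ such that
\[
\int_0^\infty(\e^{\theta t}-1)\Phi(K_z^-)(t)\dd t\leq\eta\qquad\text{for all }z\leq x.
\]
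In particular $\|\Phi(K_z^-)\|_\theta\leq A$. Fix $H$ and let $D(z):=\eta+\int_0^H(\e^{\theta t}-1)K_z(t)\dd t$, so that $\|K_z^+\|_{\theta,H}\leq D(z)$. As long as $D(z)\leq1/(2A)$, Lemma~\ref{lem:pert} gives
\[
D'(z)=\int_0^H(\e^{\theta t}-1)g_z(t)\dd t\leq\eta+2A^2D(z)\leq bD(z).
\]
Hence $D(z)\leq\eta\e^{bz}<1/(2A)$ for all $z\leq x$. By Lemma~\ref{lem:pert} again, $\|g_x\|_{\theta,H}\leq2A$, and $H$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:bounds}
We have $x_*\geq4\log2-2$, and $\|g_x\|_0\to\infty$ as $x\to\infty$.
\end{lemma}

\begin{proof}
In a chain with the fewest possible links, every link has a recovery mark between its endpoints. Cutting at the first link gives $\Phi(K)\leq\Phi(0)+\Phi(0)*\widetilde K*\Phi(K)$, where $\widetilde K(t):=(1-\e^{-t})K(t)$. Let $w(x):=\|\widetilde K_x\|_{0,H}$. While $w(x)<1$ we obtain $\|g_x\|_{0,H}\leq1/(1-w(x))$. As $g_x(t)\geq\e^{-t}$, it follows that
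\[
w'(x)\leq\frac1{1-w(x)}-\frac{1-\e^{-2H}}2.
\]
Thus $w(x)$ is bounded away from $1$, uniformly in large $H$, whenever
\[
x<\int_0^1\Big(\frac1{1-w}-\frac12\Big)^{-1}\dd w=4\log2-2.
\]

For the second claim, note that $g_x\geq\Phi(x\Phi(0))$. For fixed $t$ and with probability tending to one as $x\to\infty$, a single link within $[0,t]$ covers all recovery marks in $[0,t]$. So $g_x(t)\to1$.
\end{proof}

\subsection{A recursion for the contact process}

The following proposition is the main tool of the paper.

\begin{proposition}\label{prop:rec}
Let $v$ be a vertex of a finite rooted tree, and let $\mathcal K_v:=\lambda^2\sum_c p_c$, where the sum is over the children of $v$. For all $\lambda,t>0$,
\[
\Phi(\mathcal K_v)(t)-2(\lambda t)^3d(v)\leq p_v(t)\leq\Phi(\mathcal K_v)(t).
\]
\end{proposition}

\begin{proof}
We start with the upper bound. Consider the following process. The vertex $v$ recovers at rate $1$. While $v$ is infected, it starts at rate $\lambda$, for each child $c$, an independent copy of the contact process on $\CT_c$ from $\{c\}$. Each such copy infects $v$ at rate $\lambda$ while $c$ is infected in it.

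This process dominates the contact process on $\CT_v$. To couple them, give each infected vertex other than $v$ the colour of one copy in which it is infected, and let it obey the recovery marks and outgoing arrows of that copy. A healthy vertex takes the colour of the vertex that infects it, or the colour of the new copy if it is infected by $v$. The coloured vertices, together with $v$, then evolve as the contact process.

We may generate copies at all times and ignore those that start while $v$ is healthy. A copy started at time $s$ gives a \emph{bundle} of links $(s,u)$, one for each time $u\leq t$ at which it sends an infection to $v$. The bundles form a Poisson process of finite intensity, and their links have mean intensity $\mathcal K_v(u-s)\dd s\dd u$. In the dominating process, $v$ is infected at time $t$ exactly when $t$ is reached by these links in the sense of Definition~\ref{def:link}.

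Let $\chi$ be the indicator that $t$ is reached. Let $F(a)$ be its expectation when we superpose bundles at $a$ times their intensity and Poisson links with kernel $(1-a)\mathcal K_v$. The links of a bundle $\beta$ have the same left endpoint, so a chain uses at most one of them. For every configuration $\omega$ we therefore have
\[
\chi(\omega\cup\beta)-\chi(\omega)\leq\sum_{l\in\beta}\big(\chi(\omega\cup\{l\})-\chi(\omega)\big).
\]
By the perturbation formula for Poisson processes~\cite[Chapter 19]{LP}, $F'(a)$ is the expected left-hand side minus the expected right-hand side, integrated against the intensity of bundles. Hence $F'\leq0$ and $p_v(t)\leq F(1)\leq F(0)=\Phi(\mathcal K_v)(t)$.

For the lower bound we may assume that $\lambda t\leq1$. For each child $c$, let $s_c$ be the time of the first arrow from $v$ to $c$. Let $u_c$ be the time of the first arrow from $c$ to $v$ at which $c$ is infected by a path in $\CT_c$ from $(c,s_c)$. The links $(s_c,u_c)$ are independent of each other and of the recovery marks at $v$. If they reach $t$, then $v$ is infected at time $t$.

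On $\{s<u\leq t\}$ the link of $c$ has density at least $\e^{-\lambda t}\lambda^2p_c(u-s)$, and we thin it to have exactly this density. It is then present with probability at most $(\lambda t)^2$, so it is within total variation distance $(\lambda t)^4$ of a Poisson process with the same intensity. Thus $p_v(t)\geq\Phi(\e^{-\lambda t}\mathcal K_v)(t)-(\lambda t)^4d(v)$. Since $\mathcal K_v\leq\lambda^2d(v)$, removing the factor $\e^{-\lambda t}$ costs at most $(\lambda t)^3d(v)$ by~\eqref{eq:lip}.
\end{proof}

\begin{corollary}\label{cor:conv}
Fix $x,L>0$ and $k\in\N\cup\{0\}$. Let $p^{\lambda,k}_x$ be the function $p_v$ for the root $v$ of $Y(x\lambda^{-2})$, truncated at depth $k$. Then $\E\|p^{\lambda,k}_x-g_x^{(k)}\|_{0,L}\to0$ as $\lambda\to0$.
\end{corollary}

\begin{proof}
For $k=0$ the two functions are equal. For the tree truncated at depth $k+1$, the value $\mathcal K_v(t)$ is a sum over a Poisson process. It has mean $\int_0^x\E p_z^{\lambda,k}(t)\dd z$ and variance at most $\lambda^2x$. By induction and bounded convergence, $\E\|\mathcal K_v-\int_0^xg_z^{(k)}\dd z\|_{0,L}\to0$. As $\lambda^3\E d(v)=\lambda x\to0$, the claim follows from Proposition~\ref{prop:rec} and~\eqref{eq:lip}.
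\end{proof}

\section{The infection among young vertices}\label{sec:young}

The tree $Y(x\lambda^{-2})$ contains many vertices whose degree is far from its mean. We prove Proposition~\ref{prop:young} by showing that each of them retains the infection for a bounded time only, and that too few of them are siblings to affect their parent.

\begin{proof}[Proof of Proposition~\ref{prop:young}]
Choose $C_1\geq \max\{x,1\}$ such that a Poisson variable with mean $x\lambda^{-2}$ exceeds $C_1\lambda^{-2}$ with probability at most $\e^{-(R+x+1)/\lambda^2}$. By Lemmas~\ref{lem:sharp} and~\ref{lem:exp} there is $\theta>0$ with $A:=\|\Phi(C_1g_x)\|_\theta<\infty$. Note that $A\geq1$, and that $\|g_z\|_\theta\leq A$ for $z\leq x$ because $K_z\leq C_1g_x$. Set $b:=16A^2$ and, for a large integer $J$,
\[
w:=x/J,\qquad \eps_j:=4A^3(x+2)\,w\,\e^{bjw},\quad j\leq J.
\]
We fix $J$ so large that $w\leq1/b$ and $C_1\eps_J+Aw\leq1/(2A)$.

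The age of a vertex is the time since its birth. A vertex has \emph{class} $j$ if its age lies in $((j-1)w\lambda^{-2},jw\lambda^{-2}]$. It is \emph{regular} if it has at most $(1+w)w\lambda^{-2}$ children in each class. Given its age, a vertex is irregular with probability at most $J\e^{-c/\lambda^2}$, for some $c>0$. The number of irregular children of a vertex is therefore Poisson with mean at most $Jx\lambda^{-2}\e^{-c/\lambda^2}$. So there is a constant $C_2$ such that this number exceeds $C_2$ with probability at most $\e^{-(R+x+1)/\lambda^2}$, for small $\lambda$.

The expected number of vertices is $\e^{x/\lambda^2}$. With probability at least $1-\e^{-R/\lambda^2}$, every vertex thus has at most $C_1\lambda^{-2}$ children, of which at most $C_2$ are irregular. We work on this event, and take $\lambda$ so small that $2C_2\lambda^2\leq w$. We prove the following two statements by induction from the leaves.
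\begin{enumerate}
\item[$(i)$] Every vertex satisfies $\|p_v\|_\theta\leq2A$.
\item[$(ii)$] Every regular vertex of class $j$ satisfies $\|(p_v-g_{jw})_+\|_\theta\leq\eps_j$.
\end{enumerate}
Suppose that they hold for the children of $v$. The irregular children contribute at most $2AC_2\lambda^2\leq Aw$ to $\|\mathcal K_v\|_\theta$. Hence $\mathcal K_v\leq C_1g_x+K'$ with $\|K'\|_\theta\leq C_1\eps_J+Aw\leq1/(2A)$. Proposition~\ref{prop:rec} and Lemma~\ref{lem:pert} now give $(i)$.

Next, let $v$ be regular and of class $j$. Its children have class at most $j$. As $g_z$ increases with $z$,
\[
(1+w)w\sum_{i\leq j}g_{iw}\leq K_{jw}+(1+x)w\,g_x.
\]
Therefore $\mathcal K_v\leq K_{jw}+K''$, where
\[
\|K''\|_\theta\leq(x+2)Aw+2w\sum_{i\leq j}\eps_i\leq\frac{\eps_j}{4A^2}+2\Big(w+\frac1b\Big)\eps_j\leq\frac{\eps_j}{2A^2}\leq\frac1{2A}.
\]
Since $\Phi(K_{jw})=g_{jw}$, Proposition~\ref{prop:rec} and Lemma~\ref{lem:pert} give $(ii)$. The proposition follows with $B:=2A$.
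\end{proof}

Bounds on the functions $p_v$ control the whole process.

\begin{lemma}\label{lem:paths}
Let $\CT$ be a finite rooted tree with $\|p_v\|_\theta\leq B$ for all $v$, and let $\lambda B\leq1/2$. The process on $\CT$ started from a vertex $u$ ever infects the root with probability at most $(\lambda B)^{h(u)}$, and
\[
\P(\tau^u>s+1)\leq2B|\CT|\e^{-\theta s}\qquad\text{for }s\geq0.
\]
\end{lemma}

\begin{proof}
For $u,w\in\CT_z$, let $q^z_{u,w}(t)$ be the probability that there is an infection path from $(u,0)$ to $(w,t)$ that stays in $\CT_z$ and visits $z$. If $u\neq z$, let $c$ be the child of $z$ with $u\in\CT_c$. Cutting the path at its first arrival at $z$ gives $q^z_{u,w}\leq\lambda\,q^c_{u,c}*q^z_{z,w}$. Time reversal gives $q^z_{u,w}=q^z_{w,u}$, and $q^z_{z,z}=p_z$. By induction,
\[
\|q^z_{u,w}\|_\theta\leq B(\lambda B)^{\dist(u,z)+\dist(z,w)}.
\]
If $z$ is the root and $u\neq z$, the probability of infecting $z$ is at most $\lambda\|q^c_{u,c}\|_0\leq(\lambda B)^{h(u)}$.

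The vertex of least depth on an infection path from $u$ to $w$ is a common ancestor $z$ of $u$ and $w$. Summing over $z$, the probability that $w$ is infected at time $t$ has norm $\|\cdot\|_\theta$ at most $2B$ as a function of $t$. Finally, if $\tau^u>s+1$, then some vertex is infected at every time in $[s,s+1]$. Sum over $w$ and integrate over this interval.
\end{proof}

\section{The infection among old vertices}\label{sec:old}

For $x>x_*$, Corollary~\ref{cor:conv} only shows that the root of $Y(x\lambda^{-2})$ is infected for a large constant time on average. In this section we turn this into survival for a very long time, at the price of an arbitrarily small increase in $x$.

\subsection{Amplification}

\begin{lemma}\label{lem:amp}
There is an absolute constant $I_*$ with the following property. Let $I_*\leq I\leq L\leq1/\lambda$, and let $v$ have at least $\lambda^{-2}I^{-1/2}$ children $c$ with $\|p_c\|_{0,L}\geq I$. For every integer $2\leq N\leq\exp(10^{-4}\sqrt I)$, the process on $\CT_v$ satisfies
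\[
\P(\tau^v>N)\geq1/40,\qquad\|p_v\|_{0,2LN}\geq N/300.
\]
\end{lemma}

\begin{proof}
We keep only the children with the stated property and let $d$ be their number. Note that $\lambda d\geq\max\{\sqrt I,\lambda^{-1/2}\}$. Divide time into \emph{slots} $[2i,2i+2)$, $i\geq0$. A slot is \emph{open} if it contains no recovery mark at $v$.

An arrow from $v$ to $c$ at time $s$ is \emph{clean} if there is no such arrow in $[s-L,s)$. Its \emph{excursion} is the process on $\CT_c$ started from $(c,s)$ and run until time $s+L$. A \emph{return} of the excursion is an arrow from $c$ to $v$ at a time when $c$ is infected in the excursion. Given the arrows out of $v$, the excursions of clean arrows and their returns use disjoint parts of the graphical representation, and so are independent.

A given child receives a clean arrow in the second half of a given slot with probability at least $(1-\e^{-\lambda})\e^{-\lambda L}\geq\lambda/5$. By a Chernoff bound, each slot $i<LN$ has at least $\lambda d/10$ clean arrows in its second half, except with probability $LN\e^{-\lambda d/40}$. This is less than $1/10$ when $I_*$ is large. We condition on arrows out of $v$ with this property.

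We now explore the process. Initially only slot $0$ is \emph{marked}. At each step we process the earliest marked slot that has not been processed, if there is one. If it is open, we reveal the excursions of the clean arrows in its second half one at a time. Each time, we mark all slots whose first half contains a return. By induction, $v$ is infected at some time in the first half of every marked slot, and throughout its second half if the slot is also open. An excursion from slot $i$ marks only slots in $(i,i+1+L/2]$. So the first $N$ processed slots lie in $[0,2LN]$.

Consider an excursion to $c$ started at time $s$. We have $p_c(t+1)\geq\e^{-1}p_c(t)$. Hence, of the mass at least $I$ that $p_c(\cdot-s)$ puts on $[s,s+L]$, at least $(I-1)/(1+\e)\geq I/5$ lies in the first halves of later slots. If at most $I/10$ later slots are marked, mass at least $I/10$ lies in the first halves of unmarked slots. The time $Z$ for which $c$ is infected in this set satisfies $\lambda Z\leq1$. The excursion therefore marks a new slot with probability
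\[
\E\big[1-\e^{-\lambda Z}\big]\geq\lambda\E Z/2\geq\lambda I/20.
\]

Call a step a \emph{success} if, after it, at least $q:=\lceil\sqrt I/400\rceil$ marked slots remain unprocessed. Since $(\lambda d/10)(\lambda I/20)\geq\sqrt I/200$, each step is a success with conditional probability at least $\rho:=\e^{-2}/2$, given the past, when $I_*$ is large. The number of unprocessed marked slots drops by at most one per step. Thus $N$ steps take place if the first step is a success and no $q$ consecutive steps among the first $N$ fail. This has probability at least $\rho-N\e^{-\rho q}\geq1/20$ for large $I_*$, because $\rho/400>10^{-4}$.

Removing the conditioning, $N$ steps take place with probability at least $1/40$. In that case $v$ is infected at some time after $2(N-1)\geq N$. Moreover, each step that takes place finds an open slot with conditional probability $\e^{-2}$, and then $v$ is infected for a unit of time. As $\e^{-2}/40\geq1/300$, both claims follow.
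\end{proof}

We enlarge $I_*$ so that $I\geq601$ and $\lceil300I^2\rceil\leq\exp(10^{-4}\sqrt I)$ for all $I\geq I_*$. From now on let
\[
\ell:=\log(1/\lambda),\qquad S_0:=\exp(\lambda^{-1/17}).
\]
A \emph{seed} is a rooted tree of height at most $\ell$ on which the process started from the root survives beyond time $S_0$ with probability at least $1/40$.

\begin{proposition}\label{prop:seed}
If $\|g_x\|_0>I\geq I_*$, then $Y((x+8I^{-1/2})\lambda^{-2})$ contains a seed whp as $\lambda\to0$. In particular, $Y(x\lambda^{-2})$ contains a seed whp for every $x>x_*$.
\end{proposition}

\begin{proof}
Choose $k$ and $L_0$ with $\|g^{(k)}_x\|_{0,L_0}>I$. Define $I_0:=I$, $I_{j+1}:=I_j^2$ and $L_{j+1}:=L_jI_j^3$, so that $I_j\leq L_j\leq L_0I_j^3$. Let $J$ be the first index with $I_J\geq\lambda^{-1/8}$. For small $\lambda$ we have $I_J\leq\lambda^{-1/4}$, $L_J\leq1/\lambda$ and $k+J+1\leq\ell$.

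Call a rooted tree \emph{$j$-good} if it contains a tree of height at most $k+j$ whose root $v$ satisfies $\|p_v\|_{0,L_j}\geq I_j$. Set $x_0:=x$ and $x_{j+1}:=x_j+4I_j^{-1/2}$, so that $x_j\leq x+8I^{-1/2}$ for all $j$. By Corollary~\ref{cor:conv}, $Y(x_0\lambda^{-2})$ is $0$-good with probability at least $1/2$ when $\lambda$ is small.

Suppose that $j\leq J$ and that $Y(x_j\lambda^{-2})$ is $j$-good with probability at least $1/2$. In $Y(x_{j+1}\lambda^{-2})$, the number of children of the root with a $j$-good subtree then dominates a Poisson variable with mean $2\lambda^{-2}I_j^{-1/2}\geq\lambda^{-15/8}$. So this number is at least $\lambda^{-2}I_j^{-1/2}$ with probability $1-o(1)$, uniformly in $j$. On this event we apply Lemma~\ref{lem:amp}. For $j<J$ we take $N=\lceil300I_j^2\rceil$ and find that the tree is $(j+1)$-good, which continues the induction. For $j=J$ we take $N=\lfloor\exp(10^{-4}\sqrt{I_J})\rfloor\geq S_0$ and find a seed.
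\end{proof}

\subsection{Relaying the infection}

\begin{lemma}\label{lem:relay}
Let $\lambda\leq1$, and let $G$ be a finite connected graph of diameter at most $D\in\N$. Let $G_1,\ldots,G_k$ be vertex-disjoint subgraphs and let $s\geq2kD(12/\lambda)^D$. Suppose that for each $i$ the process on $G_i$, started from some vertex $b_i$, survives beyond time $2s$ with probability at least $1/50$. For any initial set, the extinction time $\zeta$ on $G$ satisfies
\[
\P\big(s<\zeta\leq\e^{k/100}\big)\leq2\e^{-k/100}.
\]
\end{lemma}

\begin{proof}
The infection crosses a given edge in a unit of time, with no recovery at either endpoint, with probability at least $\e^{-2}(1-\e^{-\lambda})\geq\lambda/12$. From any non-empty state, $b_i$ is thus infected within time $D$ with probability at least $a:=(\lambda/12)^D$. Fix $r\in\N$. By the Markov property, the probability that $\zeta>rs$ while some $b_i$ stays healthy throughout $[(r-1)s,rs]$ is at most $k(1-a)^{\lfloor s/D\rfloor}\leq k\e^{-k}\leq\e^{-k/50}$.

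Let $\sigma_i$ be the first time in $[(r-1)s,rs]$ at which $b_i$ is infected, or $rs$ if there is none. The graphical representations on the $G_i$, each shifted by its own $\sigma_i$, are independent and have their original laws. Indeed, they come from disjoint families of Poisson processes and the $\sigma_i$ are bounded stopping times. Their joint Laplace functional is therefore given by the exponential martingale with the predictable integrands $\varphi_i(t-\sigma_i)\mathbf 1_{\{t>\sigma_i\}}$.

Hence, except with probability $(49/50)^k\leq\e^{-k/50}$, some $G_i$ contains an infection path of duration $2s$ from $(b_i,\sigma_i)$. It follows that $\P(rs<\zeta\leq(r+1)s)\leq2\e^{-k/50}$. Sum over $r\leq\e^{k/100}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:old}]
Throughout, $\lambda$ is small. For $u\geq0$, let $G(u)\subseteq Y(u+y)$ consist of $Y(u)$ together with one seed from each $y$-block that contains one. The seed is chosen by a fixed rule that depends on the block only. Set $u_0:=0$ and, for $j\geq1$,
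\[
u_j:=2^j\ell,\qquad k_j:=\lceil\e^{u_j/4}\rceil,\qquad S_j:=\e^{k_j/100}.
\]
Each $(y+u_j)$-block contains a copy of $G(u_j)$, which we call a \emph{piece of level $j$}. It contains $|Y(u_j-u_{j-1})|$ disjoint, independent pieces of level $j-1$.

A piece of level $j$ is \emph{strong} if the process on it, started from its root, survives beyond time $S_j$ with probability at least $1/50$. For $j\geq1$ it is \emph{rich} if its copy of $Y(u_j)$ has height at most $5u_j$ and it contains at least $k_j$ strong pieces of level $j-1$.

A rich piece has diameter at most $D_j:=\lceil11u_j\rceil$, and $\log(2k_jD_j(12/\lambda)^{D_j})=\mathcal O(u_j^2)$. On the other hand, $\log S_0=\lambda^{-1/17}$, and $\log S_{j-1}\geq\e^{u_j/8}/100$ for $j\geq2$. So Lemma~\ref{lem:relay} applies to a rich piece with $s=S_{j-1}/2$. Consider a vertex $v$ that is the root of a chosen seed, and whose pieces of levels $1,\ldots,j$ are all rich. Applying the lemma at each level, we find that the process started from $v$ satisfies, within its piece of level $j$,
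\begin{equation}\label{eq:climb}
\P(\tau^v>S_j)\geq\frac1{40}-2\sum_{i\geq1}\e^{-k_i/100}\geq\frac1{45}.
\end{equation}

Suppose that a piece of level $j-1$ is strong with probability at least $1/2$. By~\eqref{eq:geo}, \eqref{eq:depth} and a Chernoff bound, a piece of level $j$ then fails to be rich with probability at most
\begin{equation}\label{eq:rich}
4k_j\e^{-u_j/2}+\e^{-k_j/4}+\e^{-2u_j}=\mathcal O(\e^{-u_j/4}).
\end{equation}
The sum of these bounds over $j\geq 1$ tends to zero with $\lambda$. We now use Proposition~\ref{prop:seed}, induction on $j$, and~\eqref{eq:climb} applied to the root. They show that~\eqref{eq:rich} holds for all $j\geq1$, and that a piece of level $j$ is strong with probability $1-o(1)$, uniformly in $j$.

Now let $j\geq1$ be minimal with $u_j\geq12\log t$, and set $u:=u_j$. Since $t\geq1/\lambda$, we have $u\leq24\log t$. Note also that $t-y\geq(1-x/x')t$. Let $k:=\lceil\e^{t-y}t^{-26}\rceil$, and let $\mathcal G$ be the event that $Y(t)$ has height at most $5t$ and contains at least $k$ strong pieces of level $j$. The number of pieces of level $j$ is geometric with mean at least $\e^{t-y}t^{-24}$. As in~\eqref{eq:rich}, we obtain $\P(\mathcal G^c)=\mathcal O(t^{-2})$. Since $\log S_j\geq t^3/100$, Lemma~\ref{lem:relay} applies on $\mathcal G$ to $Y(t)$ itself, with $s=S_j/2$. For any initial set, it gives
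\begin{equation}\label{eq:top}
\P(S_j/2<\zeta\leq S\,|\,Y(t))\leq2/S.
\end{equation}

If all vertices start infected, one of the $k$ strong pieces survives beyond $S_j$, except with probability $(49/50)^k\leq1/S$. Together with~\eqref{eq:top}, this proves $(a)$.

For $(c)$, call a rooted tree persistent if the process started from its root survives beyond $S_j$ with probability at least $1/50$. This property is increasing, and it holds for a $(y+u)$-block whose piece is strong. Now use~\eqref{eq:top}.

For $(b)$, the Cauchy--Schwarz inequality, \eqref{eq:geo} and~\eqref{eq:rich} show that the expected number of vertices of $Y(t-y)$ in a piece of level $i$ that is not rich is $\mathcal O(\e^{t-y}\e^{-u_i/8})$. Similarly, $\E[N_{t-y}\mathbf 1_{\mathcal G^c}]=\mathcal O(\e^{t-y}/t)$. The expected number of vertices to which both~\eqref{eq:climb} and~\eqref{eq:top} apply is therefore at least $\e^{t-y}/2$. Each of them has $\P(\tau^v>S\,|\,Y(t))\geq1/50$, and~\eqref{eq:dual} completes the proof.
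\end{proof}

\section{Proof of Theorems~\ref{thm:ext}, \ref{thm:dens} and~\ref{thm:lab}}\label{sec:proofs}

Let $t_\pm:=\log n\pm\log\log n$. By~\eqref{eq:geo}, whp $Y(t_-)\subseteq T_n\subseteq Y(t_+)$ and $|Y(t_+)|\leq n^2$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
The lower bound on $x_*$ is in Lemma~\ref{lem:bounds}. By the same lemma and Proposition~\ref{prop:seed}, there is a finite $x$ such that $Y(x\lambda^{-2})$ contains a seed whp. If $x<x_*$, then Proposition~\ref{prop:young} and Lemma~\ref{lem:paths} show that, whp, the process from the root survives beyond $S_0$ with probability at most $2B\e^{2x/\lambda^2}\e^{-\theta(S_0-1)}=o(1)$. This is a contradiction, so $x_*\leq x<\infty$.

$(i)$ By monotonicity we may assume that $\gamma>0$. Take $x\in(\gamma,x_*)$. Whp $T_n\subseteq Y(x\lambda^{-2})$, so by Proposition~\ref{prop:young} all vertices of $T_n$ satisfy $\|p_v\|_\theta\leq B$. Lemma~\ref{lem:paths} then gives $\P(\tau_n>s+1\,|\,T_n)\leq2Bn^2\e^{-\theta s}$.

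$(ii)$ First let $\gamma<\infty$. Apply Proposition~\ref{prop:old}$(a)$ with $t=t_-$ and $x_*<x<x'<\gamma$. It gives $\log\tau_n\geq n^{1-x/\gamma-o(1)}$ whp, and we let $x\downarrow x_*$.

For the upper bound, take $x<x_*$ and $y:=x\lambda^{-2}$, and apply Proposition~\ref{prop:young} with $R>\gamma$. Whp,
\begin{equation}\label{eq:blocks}
|Y(t_+-y)|\leq n^{1-x/\gamma+o(1)}\quad\text{and all $y$-blocks of $Y(t_+)$ satisfy the hypothesis of Lemma~\ref{lem:paths}}.
\end{equation}
Let $s:=(\log n)^2$. With probability at least $\exp(-2\lambda s|Y(t_+-y)|)$, no arrow occurs on an edge of $Y(t_+-y)$ during $[0,s]$. Independently, by Lemma~\ref{lem:paths}, the processes on the separate blocks all die out by time $s$ with probability at least $1/2$. Repeating this attempt in consecutive time intervals gives $\log\tau_n\leq n^{1-x/\gamma+o(1)}$ whp, and we let $x\uparrow x_*$.

If $\gamma=\infty$, the lower bound follows by monotonicity. The upper bound holds because, with probability at least $\e^{-Cn}$, all vertices recover and no arrow occurs in a given unit of time.

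Finally, for fixed $\lambda$ we may assume by monotonicity that $\lambda$ is small. Proposition~\ref{prop:old}$(a)$ with $t=t_-$ then gives $\log\tau_n\geq c(\lambda)n/(\log n)^{27}$ whp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
We may assume that $\eps<x_*$. Let $F(n):=\E|\xi_s|$ for the process on $T_n$. This quantity increases with $n$, and its analogue on $Y(t)$ is $\E F(N_t)$.

For the lower bound, take $\e^t=\lambda^3n$, $x=x_*+\eps/3$ and $x'=x_*+2\eps/3$ in Proposition~\ref{prop:old}. For small $\lambda$ we have $t\geq x'\lambda^{-2}$ and $s\leq S$. By~\eqref{eq:dual}, $\E|\xi_s|$ decreases with $s$. Hence part $(b)$ gives
\[
\lambda^3n\,\e^{-x/\lambda^2}/100\leq\E F(N_t)\leq F(n)+\E[N_t\mathbf 1_{\{N_t>n\}}]\leq F(n)+2n\e^{-1/\lambda^{3}},
\]
which implies the claim.

For the upper bound, take $t=\log n$, $x=x_*-\eps/2$ and $y=x\lambda^{-2}$. As $\P(N_t\geq n)\geq1/\e$, we have $F(n)\leq\e\,\E F(N_t)$. If the process started from $v$ survives beyond time $s$, then it either infects the root of the $y$-block of $v$ or survives inside that block. Let $\mathcal B$ be the event that $Y(y)$ violates the conclusion of Proposition~\ref{prop:young} with $R=2x+2$. By~\eqref{eq:dual} and Lemma~\ref{lem:paths},
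\[
\E F(N_t)\leq\e^{t-y}\,\E\Big[\sum_{v\in Y(y)}(\lambda B)^{h(v)}+2BN_y^2\e^{-\theta(s-1)}+N_y\mathbf 1_{\mathcal B}\Big].
\]
The first term in the brackets has expectation $\e^{Bx/\lambda}$ by~\eqref{eq:depth}. The other two have expectation at most $1$, by~\eqref{eq:geo}, the bound $s\geq\lambda^{-3}$ and the Cauchy--Schwarz inequality. Thus $F(n)\leq n\exp(-x\lambda^{-2}+\mathcal O(1/\lambda))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lab}]
By~\eqref{eq:dual}, $\pi_n(v)=\P(\tau^v>s\,|\,T_n)$.

$(i)$ Choose $x<x_*$ with $1-x/\gamma<a_*+\eps$. On the event~\eqref{eq:blocks}, no vertex $v\geq n^{a_*+\eps}$ is the root of its $y$-block. Lemma~\ref{lem:paths} then gives $\pi_n(v)\leq\lambda B+2Bn^2\e^{-\theta(s-1)}=\mathcal O(\lambda)$.

$(ii)$ Choose $x\in(x_*,\gamma)$ with $1-x/\gamma>a_*-\eps$, and apply Proposition~\ref{prop:old} with $t=t_-$. Then $s\leq S$ for large $n$. Let $t_0:=t_--y-u$, so that $|Y(t_0)|=n^{1-x/\gamma+o(1)}$ whp. Hence $v_n\in Y(t_0)$ whp. Given $Y(t_0)$, the $(y+u)$-block of $v_n$ is persistent with probability $1-o(1)$, and part $(c)$ applies.

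$(iii)$ By~\cite[Theorem 2.2]{Lod}, the variables $d(v^r)-\log_2n$ are tight and $\log v^r/\log n\to\mu$ in probability. Note that $a_*>\mu$ if and only if $\gamma>(2\log2)x_*$. If $a_*<\mu$, the claim follows from the proof of $(i)$, with $x<x_*$ such that $1-x/\gamma<\mu$.

If $a_*>\mu$, we proceed as in $(ii)$, with $x$ such that also $1-x/\gamma>\mu$. Then $v^r\in Y(t_0)$ whp, and it remains to show that its block is persistent whp. Fix $M\in\N$, and set $t':=\log n+M$ and $D:=\lfloor\log_2n\rfloor-M$. Except with a probability that is small for large $M$, uniformly in $n$, the vertex $v^r$ has at least $D$ children in $Y(t')$.

Condition on the process up to time $t_0$ and let $v\in Y(t_0)$. The later children of $v$, marked with their descendants, form a Poisson process. Two events are increasing in this process: that $v$ has at least $D$ children in $Y(t')$, and that its block is persistent. By the Harris--FKG inequality~\cite[Chapter 20]{LP}, the probability that the first occurs and the second fails is at most $o(1)$ times the probability of the first.

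Let $\Gamma$ be a sum of $D$ independent standard exponential variables. The expected number of vertices with at least $D$ children in $Y(t')$ equals $\E[\e^{t'-\Gamma}\mathbf 1_{\{\Gamma\leq t'\}}]\leq\e^{t'}2^{-D}$, which is bounded for fixed $M$. So whp all such vertices in $Y(t_0)$ have a persistent block. Letting $M\to\infty$ concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:reg}}\label{sec:reg}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Root the tree at the initially infected vertex $o$. Suppose first that $\delta:=\lambda^2(d+1)<\delta_*$. By the upper bound in Proposition~\ref{prop:rec} and induction, the tree truncated at depth $k$ satisfies $p_o\leq f^{(k)}_\delta$. Letting $k\to\infty$, the expected total time for which $o$ is infected is at most $\|f_\delta\|_0<\infty$. Each infection of $o$ lasts an exponential time, so $o$ is infected only finitely often. This proves that $\lambda_2(d)\geq\sqrt{\delta_*/(d+1)}$, and in particular that $\delta_*<\infty$.

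Now fix $\delta>\delta_*$ and let $\lambda=\sqrt{\delta/d}$. Choose $k$ and $L$ with $\|f_\delta^{(k)}\|_{0,L}>4/\sqrt\delta$. By Proposition~\ref{prop:rec}, \eqref{eq:lip} and induction, the function $p_o$ of the $d$-ary tree of height $k$ converges to $f^{(k)}_\delta$ on $[0,L]$ as $d\to\infty$.

Let $o'$ be a neighbour of $o$. Let $Z$ be the time in $[0,L]$ for which $o$ is infected in the process on such a $d$-ary tree that avoids $o'$. For large $d$ we have $\lambda Z\leq1$, so $o'$ is infected with probability at least
\[
\E\big[1-\e^{-\lambda Z}\big]\geq\lambda\E Z/2\geq2/\sqrt d.
\]
Let $q_j$ be the probability that a given vertex at distance $j$ from $o$ is ever infected. The strong Markov property gives $q_j\geq(2/\sqrt d)^j$.

Lalley and Sellke~\cite{LS} proved that $\lim_{j\to\infty}q_j^{1/j}\leq1/\sqrt d$ whenever the process does not survive locally, see also~\cite[Section I.4]{Lig99}. Hence $\lambda_2(d)\leq\sqrt{\delta/d}$ for all large $d$. Letting $\delta\downarrow\delta_*$ completes the proof.
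\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} L.~Addario-Berry and L.~Eslava. High degrees in random recursive trees. \emph{Random Structures Algorithms}, 52:560--575, 2018.

\bibitem{BB} S.~Banerjee and S.~Bhamidi. Persistence of hubs in growing random networks. \emph{Probab. Theory Related Fields}, 180:891--953, 2021.

\bibitem{BBCS} N.~Berger, C.~Borgs, J.~T.~Chayes, and A.~Saberi. On the spread of viruses on the internet. In \emph{Proc. 16th ACM-SIAM Symposium on Discrete Algorithms}, 301--310, 2005.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen, and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann. Probab.}, 49:244--286, 2021.

\bibitem{Can} V.~H.~Can. Metastability for the contact process on the preferential attachment graph. \emph{Internet Math.}, 2017.

\bibitem{CD} S.~Chatterjee and R.~Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.}, 37:2332--2356, 2009.

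\bibitem{DL} L.~Devroye and J.~Lu. The strong convergence of maximal degrees in uniform random recursive trees and dags. \emph{Random Structures Algorithms}, 7:1--14, 1995.

\bibitem{EL} R.~Engel and B.~Lodewijks. High-degree vertices in uniform recursive directed acyclic graphs with freezing. arXiv:2606.09386, 2026.

\bibitem{Esl} L.~Eslava. Depth of vertices with high degree in random recursive trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 19, 2022.

\bibitem{GMT} A.~Ganesh, L.~Massouli\'e, and D.~Towsley. The effect of network topology on the spread of epidemics. In \emph{Proc. IEEE INFOCOM}, 1455--1466, 2005.

\bibitem{HD} X.~Huang and R.~Durrett. The contact process on random graphs and Galton--Watson trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 17:159--182, 2020.

\bibitem{LS} S.~P.~Lalley and T.~Sellke. Limit set of a weakly supercritical contact process on a homogeneous tree. \emph{Ann. Probab.}, 26:644--657, 1998.

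\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Lig96} T.~M.~Liggett. Branching random walks and contact processes on homogeneous trees. \emph{Probab. Theory Related Fields}, 106:495--519, 1996.

\bibitem{Lig99} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{Lod} B.~Lodewijks. On joint properties of vertices with a given degree or label in the random recursive tree. arXiv:2204.09032, 2022.

\bibitem{MVY} T.~Mountford, D.~Valesin, and Q.~Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron. J. Probab.}, 18, 2013.

\bibitem{NR} H.~S.~Na and A.~Rapoport. Distribution of nodes of a tree by degree. \emph{Math. Biosci.}, 6:313--329, 1970.

\bibitem{Pem} R.~Pemantle. The contact process on trees. \emph{Ann. Probab.}, 20:2089--2116, 1992.

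\bibitem{SV} B.~Schapira and D.~Valesin. Extinction time for the contact process on general graphs. \emph{Probab. Theory Related Fields}, 169:871--899, 2017.

\end{thebibliography}

\end{document}
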